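\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{{\cal E}}
\newcommand{\T}{{\mathbb T}^3}
\begin{document}

\begin{center}
{\Large Nonlinear Stability and Cosmic Hair of Inflation with a\\
$R-\lambda\,R_{\mu\nu}R^{\mu\nu}/R$ Lagrangian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the vacuum power-law inflation found by Br\"uning, Coule and Xu in a non-analytic fourth-order theory of gravity. We show that the Cauchy problem is well posed near these solutions, and that for every exponent $m>1$ they are nonlinearly stable to the future on the three-torus, with no symmetry assumed. The perturbed universes inflate for ever but need not become isotropic: they tend to anisotropic power laws whose exponents depend on position. The de Sitter end point of the family is unstable.
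\end{abstract}

\section{Introduction}

Higher order curvature terms can drive inflation without any matter field [1]. Usually they bring a new length scale with them. An exception is the theory of Xu and Ellis [2], whose couplings are dimensionless. Its simplest case is\footnote{Ref.[3] prints the Lagrangian with $+\lambda$, but its field equations belong to the sign used here, as the factor $1-\lambda/4$ in its eq.(12) shows. Our $\lambda$ is the one in which its results are stated.}
\begin{equation}\label{lag}
{\cal L}=R-\lambda R_{\mu\nu}R^{\mu\nu}/R .
\end{equation}
Br\"uning, Coule and Xu [3] found vacuum solutions $a\sim t^m$ with $m>1$ when $\lambda>4$ or $\lambda<-3$, and de Sitter space at $\lambda=4$. They found these to be stable to linearized perturbations within the flat Robertson-Walker class. Stronger notions of stability, and anisotropic models, were left open.

In General Relativity much more is known. A cosmological constant isotropizes the expanding Bianchi models other than type IX [4]. Both de Sitter space [5] and scalar field power-law inflation [6] are nonlinearly stable without symmetry, and lose their ``hair''. Anisotropic inflation does occur with quadratic Lagrangians [7] or vector fields [8].

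For Lagrangians $f(R,R_{\mu\nu}R^{\mu\nu})$ and their relatives, the results we know of are homogeneous or linear. Many Kasner-like solutions are catalogued in ref.[9]. Inhomogeneous linear perturbations were studied near the singularity in ref.[10], and ref.[11] showed that their Hamiltonian is generically unbounded below. Even local existence is a difficulty. It holds for quadratic gravity [12], for $f(R)$ theories [13], and for polynomial theories after regularizing terms are added [14], but none of these results covers (\ref{lag}). Higher derivative equations are in general only weakly hyperbolic [15].

Here we treat the full vacuum equations of (\ref{lag}). We give an open condition under which the Cauchy problem is well posed (Theorem 1). We then prove that all the power-law inflationary solutions of ref.[3], and a family of anisotropic ones, are nonlinearly stable (Theorem 2). Finally we show that they retain an anisotropy which can be prescribed as a function of position (Theorem 3).

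Two ideas are borrowed. Treating the Ricci tensor as an independent field in wave coordinates follows Noakes [12]. Letting high derivatives grow at a rate independent of their order, and recovering decay by interpolation, is the method developed for big bang singularities by Rodnianski, Speck and Fournodavlos [16].

\section{Field Equations}

We use signature $(-+++)$ and the convention in which de Sitter space has $R>0$. We assume $R>0$ and $\lambda\neq0$, and define
\begin{equation}\label{defs}
\psi=\ln R,\qquad P_{\mu\nu}=-G_{\mu\nu}/R=\tfrac12g_{\mu\nu}-R_{\mu\nu}/R,\qquad F=P_{\mu\nu}P^{\mu\nu}.
\end{equation}
Then $\tr P=1$ and $F=R_{\mu\nu}R^{\mu\nu}/R^2$. The derivative of $-{\cal L}/\lambda$ with respect to the Ricci tensor is
\begin{equation}\label{pi}
\pi_{\mu\nu}=(1-1/\lambda-F)\,g_{\mu\nu}-2P_{\mu\nu},
\end{equation}
and $-{\cal L}/\lambda=\pi^{\alpha\beta}R_{\alpha\beta}$ by homogeneity. Put
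\[
V_\nu=\nabla^\mu\pi_{\mu\nu},\qquad
Z_{\alpha\mu\nu}=\nabla_\alpha\pi_{\mu\nu}-2\nabla_{(\mu}\pi_{\nu)\alpha}+g_{\mu\nu}V_\alpha .
\]
Varying the metric gives $\cE_{\mu\nu}=0$, where
\begin{align}
\cE_{\mu\nu}&=\nabla^\alpha Z_{\alpha\mu\nu}+2\pi^\alpha{}_{(\mu}R_{\nu)\alpha}-g_{\mu\nu}\pi^{\alpha\beta}R_{\alpha\beta}\label{fe1}\\
&=\Box\pi_{\mu\nu}-2\nabla_{(\mu}V_{\nu)}+g_{\mu\nu}\nabla^\alpha V_\alpha
+(2R_{\mu\alpha\nu\beta}-g_{\mu\nu}R_{\alpha\beta})\pi^{\alpha\beta}.\label{fe2}
\end{align}
These equations are invariant under a constant rescaling of the metric. For an arbitrary symmetric tensor $\pi$, coordinate invariance of $\int\sqrt{-g}\,\pi^{\alpha\beta}R_{\alpha\beta}$ gives the identity
\begin{equation}\label{noether}
\nabla^\mu\cE_{\mu\nu}=-R^{\alpha\beta}\nabla_\nu\pi_{\alpha\beta}
+\nabla^\mu(R_\mu{}^\alpha\pi_{\alpha\nu}-\pi_\mu{}^\alpha R_{\alpha\nu}).
\end{equation}
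The right side vanishes when (\ref{defs}) and (\ref{pi}) hold.

\medskip\noindent{\bf Initial data}

We write the metric in Gaussian form,
\begin{equation}\label{gauss}
ds^2=-dt^2+h_{ab}(t,x)\,dx^adx^b,\qquad x\in\T={\mathbb R}^3/{\mathbb Z}^3 .
\end{equation}
Indices $0,i,j,l$ refer to an orthonormal frame $e_0=\partial_t$, $e_i=e_i^a\partial_a$, parallel along $e_0$, with $(e_i^a)=h^{-1/2}$ initially. Thus
\[
\nabla_ie_0=k_{ij}e_j,\qquad \nabla_ie_j=k_{ij}e_0+\gamma_{ijl}e_l ,
\]
where $k$ is the expansion matrix. A dot is $\partial_t$, and $D$ is the connection of $h$. We set
\[
\theta=\tr k,\qquad q=\pi^0{}_0,\qquad \Pi=(\pi_{ij}),\qquad M=\Pi+qI .
\]

The data on a slice are $h$ and its first three time derivatives. Up to products of the curvature with $\pi$, eq.(\ref{fe2}) gives
\begin{align*}
\cE_{00}&=\nabla_j\nabla_j\pi_{00}-\nabla_i\nabla_j\pi_{ij}+\dots,\\
\cE_{0i}&=\nabla_j\nabla_j\pi_{0i}-\nabla_i\nabla_j\pi_{0j}-\nabla_j\nabla_0\pi_{ij}+\nabla_i\nabla_0\pi_{00}+\dots
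\end{align*}
These depend only on the data, so $\cE_{0\mu}=0$ are constraints. Suppose that $\partial_t^3h$ alone is changed, and let $\tau$ be the change in $\nabla_0\pi$. Then $\nabla_i\nabla_j\pi$ changes by $-k_{ij}\tau$ and $\nabla_j\nabla_0\pi$ by $\nabla_j\tau$. The terms in $\tau_{0i}$ cancel, and the exact changes in the constraints are
\begin{equation}\label{dcon}
\delta\cE_{00}=\tr(k\,\delta\dot M),\qquad \delta\cE_{0i}=-D_j\,\delta\dot M_{ij}.
\end{equation}

\medskip\noindent{\bf Cauchy problem}

We shall find that the characteristics are the light cone and the zeros of the quartic
\begin{equation}\label{Q}
Q(\xi)=3\,\xi^2\,(P\xi)^2-(\xi P\xi)^2 ,
\end{equation}
where all products are taken with $g$. We call the data {\it hyperbolic} if at every point of the slice:

(i) $R>0$;

(ii) $R_{\mu\nu}\xi^\mu\xi^\nu\ne0$ for every null $\xi\neq0$;

(iii) $Q(\xi)>0$ for every $\xi\neq0$ normal or tangent to the slice.

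\medskip\noindent{\bf Theorem 1.} {\it Smooth hyperbolic data on $\T$ which satisfy the constraints determine a unique smooth solution of the form (\ref{gauss}) for a short time.}

\medskip
The proof is in the appendix.

\section{Homogeneous Case}

We first let $h$ depend on $t$ only, without assuming it diagonal. Then $\pi_{0i}=\cE_{0i}=0$. Write ${\cal D}=\partial_t+\theta$ and $Y=\Pi-qI$. The Ricci tensor is
\[
\rho\equiv(R_{ij})={\cal D}k,\qquad \rho_0\equiv R^0{}_0=\dot\theta+\tr k^2 .
\]
The non-zero derivatives of $\pi$ are $\nabla_0\pi_{00}=-\dot q$, $\nabla_0\pi_{ij}=\dot\Pi_{ij}$ and $\nabla_i\pi_{0j}=-(kY)_{ij}$. Hence
\[
Z_{000}=\tr kY,\quad (Z_{0ij})=\dot M+\{k,Y\}-I\tr kY,\quad (Z_{i0j})=-\dot\Pi-[k,M],
\]
with braces denoting the anticommutator. Eq.(\ref{fe1}) becomes
\begin{align*}
\cE_{00}&=-{\cal D}\tr kY+2\tr k\dot\Pi-q\rho_0+\tr\Pi\rho,\\
(\cE_{ij})&=-{\cal D}(Z_{0ij})+\{k,\dot\Pi\}+[k,[k,M]]+\{\Pi,\rho\}-I(q\rho_0+\tr\Pi\rho).
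\end{align*}
The products of $\Pi$ with $\rho$ cancel because ${\cal D}k=\rho$. In terms of
\begin{equation}\label{N}
N=\dot M+2q(\theta I-k)
\end{equation}
we are left with
\begin{equation}\label{hom}
\cE_{00}=\tr kN-q(\theta^2-\tr k^2),\qquad (\cE_{ij})-I\cE_{00}=-{\cal D}N+[k,[k,M]].
\end{equation}

\medskip\noindent{\bf Power-law solutions}

Take the Kasner-like ansatz, cf. ref.[9],
\begin{equation}\label{kas}
ds^2=-dt^2+\sum_it^{2p_i}(dx^i)^2,\qquad \Theta=\sum_ip_i,\quad J=\sum_ip_i^2 .
\end{equation}
Here $t^2\rho_0=J-\Theta$, $t^2\rho=(\Theta-1)\,{\rm diag}(p_i)$ and $t^2R=J+\Theta^2-2\Theta$. So $\pi$ is constant and diagonal. By (\ref{N}) and (\ref{hom}), all the field equations hold if $q=0$, that is if
\begin{equation}\label{surf}
\frac1\lambda=\frac{2R\rho_0-R_{\mu\nu}R^{\mu\nu}}{R^2}
=\frac{J^2+J(\Theta^2-2\Theta-1)+3\Theta^2-2\Theta^3}{(J+\Theta^2-2\Theta)^2}.
\end{equation}
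This is one condition on three exponents. We denote by $\cal S$ the set of symmetric matrices whose eigenvalues satisfy it.

Let $p_+$ and $p_-$ be the largest and smallest exponents. We shall consider the solutions with
\begin{equation}\label{adm}
p_+-p_-<\min(1,\,p_--1).
\end{equation}
All their exponents exceed $1$, and their data are hyperbolic. Indeed $R>0$, and (ii) follows from
\[
t^2(R^1{}_1-R^0{}_0)=p_2(1+p_1-p_2)+p_3(1+p_1-p_3)>0
\]
and its permutations. Also $P$ is diagonal and invertible, since
\[
-t^2G^0{}_0=p_1p_2+p_2p_3+p_3p_1>0,\qquad -t^2G^1{}_1=p_2^2+p_2p_3+p_3^2-p_2-p_3>0 .
\]
For normal or tangent $\xi$ the Cauchy-Schwarz inequality then gives $Q\ge2\xi^2(P\xi)^2>0$, which is (iii).

\medskip\noindent\underline{$\lambda>4$ or $\lambda<-3$:}\\
For $p_i=m$, eq.(\ref{surf}) reads
\begin{equation}
\frac1\lambda=\frac{3m^2-6m+2}{3(2m-1)^2},
\end{equation}
which is eq.(25) of ref.[3] with $\sigma=m/(12m-6)$. The derivative of the right side is $(6m-2)/[3(2m-1)^3]$, so it increases from $-1/3$ to $1/4$ on $1<m<\infty$. Each of these $\lambda$ therefore has one isotropic solution with $m>1$, and it satisfies (\ref{adm}). By the implicit function theorem, $\cal S$ is a smooth graph over the trace-free matrices near $mI$. The isotropic solution thus lies in a family whose ratio of shear to expansion takes any small constant value.

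\medskip\noindent\underline{$\lambda=4$:}\\
Put $J/\Theta^2=\frac13+\Sigma^2$. On clearing the denominator and dividing by $\Theta^4$, eq.(\ref{surf}) becomes a polynomial equation in $1/\Theta$ and $\Sigma^2$. It has no constant term, and its linear part is proportional to $4/\Theta-3\Sigma^2$. So there are solutions with $1/\Theta=\frac34\Sigma^2+O(\Sigma^4)$. Take their data at $t=\Theta/(3H_0)$, with coordinates scaled so that $h=I$ there. As $\Sigma\to0$ these tend to the data of de Sitter space with Hubble parameter $H_0$. Yet $R\propto t^{-2}\to0$ in each of them. So de Sitter space is unstable: an arbitrarily small shear can make its curvature decay to zero.

\section{Inhomogeneous Case}

We now drop all symmetry. Fix exponents obeying (\ref{surf}) and (\ref{adm}), and put
\begin{equation}\label{nu}
\bar K={\rm diag}(p_1,p_2,p_3),\qquad \nu=\tfrac14\min(1,\,2p_--p_+-1)>0 .
\end{equation}

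\medskip\noindent{\bf Theorem 2.} {\it There is an integer $n$ with the following property. Given $\delta>0$, take any smooth data at $t=1$ which satisfy the constraints and are close enough in $H^{n+3}(\T)$ to those of (\ref{kas}). Then:

(a) the solution exists for all $t\ge1$, and its timelike and null geodesics are future complete;

(b) the frame components of $tk$, $t^2R_{\alpha\beta\mu\nu}$ and $t^3\nabla_\alpha R_{\mu\nu}$ stay within $\delta$ of their constant values for (\ref{kas});

(c) there is a continuous map $K_\infty:\T\to{\cal S}$ such that, uniformly in $x$,}
\begin{equation}\label{conv}
t\,k(t,x)=K_\infty(x)+O(t^{-\nu}).
\end{equation}

This includes every power-law inflationary solution of ref.[3]. By (b) the tidal matrix $t^2(\dot k+k^2)$ stays near ${\rm diag}(p_i^2-p_i)>0$, so the expansion accelerates for ever in all directions.

The solutions need not isotropize. Apply the theorem to an anisotropic member of $\cal S$ near $mI$, with $\delta$ much smaller than $p_+-p_-$. We find that {\it every neighbourhood of the Robertson-Walker data contains a non-empty open set of solutions of the constraints for which the ratio of shear to expansion has a non-zero limit at every point.} The limit can moreover be prescribed.

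\medskip\noindent{\bf Theorem 3.} {\it Let $K_*:\T\to{\cal S}$ be smooth, even under $x\to-x$, and close enough to $\bar K$ in the supremum norm. Then there are future complete solutions obeying (\ref{conv}) with $\sup|K_\infty-K_*|$ arbitrarily small.}

\medskip
The derivatives of $K_*$ need not be small. Evenness serves only to solve the momentum constraint on the torus.

Both theorems are proved in the appendix, but the mechanism can be read from (\ref{hom}). Inflation suppresses the spatial gradients, so these equations hold approximately at each point. The second makes $N$ decay, and the first then makes $q$ decay. By (\ref{N}) the matrix $M$ freezes, and nothing drives it to a multiple of the identity.

\section{Discussion and Conclusions}

We have shown that the power-law inflation of ref.[3] survives all sufficiently small vacuum perturbations. However the Robertson-Walker solution is not an attractor. The attractor is the whole family (\ref{surf}), of which each point of space selects its own member. Such a phase therefore cannot by itself explain the isotropy of the universe. A calculation within the Robertson-Walker class cannot see this, since the neutral directions are anisotropic.

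The stability is classical, and it does not remove the ghost found in ref.[11]. Our estimates use hyperbolicity and the expansion, and never the sign of the Hamiltonian. Nor is there a conflict with the weak hyperbolicity found in ref.[15]. As in refs.[12,14], we control one more derivative of the Ricci tensor than of the Weyl tensor.

On the Robertson-Walker solution, $Q=0$ gives two propagation speeds $v$ besides that of light:
\[
2v^4-(3+2\beta+3\beta^2)v^2+2\beta^2=0,\qquad \beta=-1+\frac{2}{3m}.
\]
The left side equals $-(1+\beta)^2$ at $v=1$, so one speed is below that of light and one is above it. Superluminal modes are known in related theories [17]. Here the separation of the three cones is what our proof of well-posedness rests on. It is lost in the de Sitter limit.

We have not treated matter, large perturbations, or the Riemann squared term of ref.[2].

\bigskip\noindent{\bf Appendix}

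\medskip\noindent{\bf A. Results assumed}

Consider a system $\partial_tb=A^a(b)\partial_ab+f(b)$ with smooth coefficients, for $b$ in an open set. Suppose that $A^a(b)\zeta_a$ is block diagonal. Suppose also that each block is either symmetric, or diagonalizable with real eigenvalues of constant multiplicity for $\zeta\ne0$. There is then a symmetrizer smooth in $b$ and $\zeta\neq0$, and the following hold [18].

(A1) Smooth periodic data have a unique smooth local solution. On a bounded time interval, all its Sobolev norms remain bounded while $b$ stays in a compact subset with bounded $C^1$ norm. For $n\ge3$, a solution which starts close enough in $H^n$ to a given smooth solution stays close in $H^n$ on any compact interval on which the latter exists.

(A2) Let $b(t,y)$ be any Lipschitz function on $[0,1]\times{\mathbb R}^3$ with values in a compact subset. Solutions of $\partial_tv=A^a(b)\partial_av+f$ obey
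\[
\|v(t)\|_{L^2}\le C\|v(0)\|_{L^2}+C\int_0^t\|f\|_{L^2},
\]
where $C$ depends only on that subset and on the Lipschitz constant.

We also use the Moser product, composition and commutator estimates [18], and the interpolation inequality $\|f\|_{C^r}\le C_j\|f\|_{C^0}^{1-r/j}\|f\|_{C^j}^{r/j}$ for $r\le j$.

\medskip\noindent{\bf B. Proof of Theorem 1}

\medskip\noindent\underline{Reduced equations:}\\
Regard $g$ and the twelve quantities $z=(P_{\mu\nu},F,\psi)$ as independent, with $\pi$ given by (\ref{pi}). When (\ref{defs}) holds, the Bianchi identity $\nabla^\mu(e^\psi P_{\mu\nu})=0$ shows that $V$ equals
\[
\hat V_\nu=-\nabla_\nu F+2P_\nu{}^\mu\nabla_\mu\psi .
\]
Let $\hat\cE$ be (\ref{fe2}) with $\hat V$ in place of $V$, and let $\Gamma_\nu=g_{\nu\mu}g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$. We solve
\begin{gather}
R_{\mu\nu}-\nabla_{(\mu}\Gamma_{\nu)}=e^\psi(\tfrac12g_{\mu\nu}-P_{\mu\nu}),\label{r1}\\
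\hat\cE_{\mu\nu}=0,\qquad \Box(\tr P-1)=0,\qquad \Box(F-P_{\mu\nu}P^{\mu\nu})=0.\label{r2}
\end{gather}
The symbol ${\cal A}^{\mu\nu}\xi_\mu\xi_\nu$ of (\ref{r2}), acting on $(\delta P,\delta F,\delta\psi)$, has rows
\begin{gather*}
-\xi^2(g_{\mu\nu}\delta F+2\delta P_{\mu\nu})-2\xi_{(\mu}v_{\nu)}+g_{\mu\nu}\,\xi\cdot v,\\
\xi^2\tr\delta P,\qquad \xi^2(\delta F-2P^{\mu\nu}\delta P_{\mu\nu}),
\end{gather*}
where $v=-\xi\,\delta F+2P\xi\,\delta\psi$. Use the trace of the first row, and its contraction with $P$, to remove $\delta P$ from the other two. This row operation is invertible and independent of $\xi$. It replaces them by
\[
3\xi^2\delta F-2(\xi P\xi)\delta\psi,\qquad
[2\,\xi P\xi+(\tr P-1)\xi^2]\,\delta F-4(P\xi)^2\delta\psi .
\]
The symbol is now block triangular. One block is $-2\xi^2$ times the $10\times10$ identity. The other has determinant $-4Q(\xi)$ when $\tr P=1$.

Let $\xi=(\omega,\zeta)$ with $|\zeta|=1$. By (iii), $Q>0$ at $\omega=0$ and for large $|\omega|$. By (ii), $Q=-(\xi P\xi)^2<0$ at $\omega=\pm1$. So $Q$ has four simple real roots, none equal to $0$ or $\pm1$. At $\omega=\pm1$ the kernel of the symbol is $\delta F=\delta\psi=0$, whose dimension $10$ equals the multiplicity. These properties persist for nearby $g$ and $P$, whether or not $\tr P=1$.

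In the 48 first derivatives $(z_0,z_i)$ the principal part is
\begin{equation}\label{first}
\partial_tz_i=\partial_iz_0,\qquad
{\cal A}^{00}\partial_tz_0+2{\cal A}^{0i}\partial_iz_0+{\cal A}^{ij}\partial_iz_j=0 .
\end{equation}
The non-zero roots supply 24 independent eigenvectors. The kernel, given by $z_0=0$ and ${\cal A}^{ij}\zeta_iz_j=0$, supplies the other 24. So this block is of the kind required in part A.

Eqs.(\ref{r2}) also contain second derivatives of $g$. To make these of lower order, write (\ref{r1}) as $g^{\alpha\beta}\partial_\alpha\partial_\beta g=f(g,d,z)$ with $d_\mu=\partial_\mu g$. Treat $d$ as a new unknown obeying
\[
g^{\alpha\beta}\partial_\alpha\partial_\beta d_\mu=\partial_\mu[f(g,d,z)]-(\partial_\mu g^{\alpha\beta})\,\partial_\alpha d_\beta .
\]
The system for $(g,d,z)$ has block diagonal principal part, so (A1) applies. The difference $d_\mu-\partial_\mu g$ obeys a linear homogeneous wave equation, and vanishes when its data are chosen to be zero. Thus (\ref{r1}), (\ref{r2}) have a unique local solution.

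\medskip\noindent\underline{Choice of data:}\\
For any metric (\ref{gauss}), with $z$ defined by (\ref{defs}), we have $\hat\cE=\cE$, and the last two equations in (\ref{r2}) are identities. A non-zero change of $\partial_t^4h$ on the slice changes $\partial_t^2R_{ij}$, and hence $\partial_t^2z$. Since ${\cal A}^{00}$ is invertible it changes $\cE_{\mu\nu}$. It leaves $\cE_{0\mu}$ alone, so the linear map
\begin{equation}\label{inv}
\delta(\partial_t^4h)\mapsto\delta\cE_{ij}=-\delta\ddot M_{ij}
\end{equation}
is invertible. Therefore $\cE_{ij}=0$ determines all time derivatives of $h$ on the slice. By Borel's lemma there is a smooth metric $g'$ with this Taylor series. The constraints and $\nabla^\mu\cE_{\mu\nu}=0$ show inductively that all of $\cE_{\mu\nu}[g']$ vanishes to infinite order on the slice.

Choose wave coordinates for $g'$ which agree with $(t,x)$ to first order on the slice. Take the data for the reduced system from $g'$ and its fields $z'$. These solve the reduced system to infinite order, and the slice is not characteristic. So the actual solution $(g,z)$ has the same Taylor series. In particular
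\[
\tr P-1,\qquad F-P_{\mu\nu}P^{\mu\nu},\qquad \Gamma_\nu,\qquad
B_\nu\equiv V_\nu-\hat V_\nu=-2e^{-\psi}\nabla^\mu(e^\psi P_{\mu\nu})
\]
vanish to infinite order on the slice.

\medskip\noindent\underline{Propagation:}\\
The first two of these quantities vanish everywhere, by (\ref{r2}). Put $S_{\mu\nu}=\nabla_{(\mu}\Gamma_{\nu)}$, and note that $\cE_{\mu\nu}=-2\nabla_{(\mu}B_{\nu)}+g_{\mu\nu}\nabla^\alpha B_\alpha$. Substituting (\ref{r1}) in the Bianchi identity and in (\ref{noether}) gives
\begin{align*}
\Box\Gamma_\nu+R_\nu{}^\mu\Gamma_\mu&=-e^\psi B_\nu,\\
\Box B_\nu+R_\nu{}^\mu B_\mu&=S^{\alpha\beta}\nabla_\nu\pi_{\alpha\beta}-\nabla^\mu(S_\mu{}^\alpha\pi_{\alpha\nu}-\pi_\mu{}^\alpha S_{\alpha\nu}).
\end{align*}
Together with the derivative of the first equation, these form a linear homogeneous system of wave equations for $(\Gamma,\nabla\Gamma,B)$ with zero data. Hence $\Gamma=B=0$, the relations (\ref{defs}) hold, and $\cE_{\mu\nu}=0$. Passing to Gaussian coordinates proves existence.

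Two solutions with the same data have the same Taylor series. In wave coordinates they therefore solve the same reduced problem, and so they coincide. This proves Theorem 1.

\medskip\noindent{\bf C. Proof of Theorem 2}

\medskip\noindent\underline{Scale-free variables:}\\
Let $s=\ln t$, with a prime for $\partial_s$. For a solution of the form (\ref{gauss}) set $K=tk$, $\Theta=\tr K$, $E_i=te_i$ and $\Psi=\ln(t^2R)$. Collect the frame components
\[
U=(K,\ t\gamma,\ t^2\,{\rm Weyl},\ P,\ F,\ \Psi,\ t\nabla z).
\]
They evolve as follows.
\begin{itemize}
\item The connection coefficients obey $\dot k=-k^2+{\rm curvature}$ and $\dot\gamma_{ijl}=-k_{ir}\gamma_{rjl}+{\rm curvature}$. The curvature is algebraic in the Weyl tensor and $z$. Also $\dot z=\nabla_0z$.
\item The electric and magnetic parts of the Weyl tensor obey the usual symmetric hyperbolic Bianchi equations [19]. Their source is algebraic in $z$ and $\nabla z$.
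\item The components of $\nabla z$ obey (\ref{r2}) and the Ricci identity. The principal part is (\ref{first}) with $e_i$ in place of $\partial_i$.
\end{itemize}
By scale invariance $t$ drops out, leaving
\begin{equation}\label{sys}
U'=A^i(U)E_i^a\partial_aU+{\cal F}(U),\qquad E'=(I-K)E .
\end{equation}
For (\ref{kas}), $U$ is a constant $\bar U$ with ${\cal F}(\bar U)=0$. For $U$ near $\bar U$ and $E$ invertible, (\ref{sys}) is of the type in part A. We use it only to estimate true solutions. By (A1) and Theorem 1, a solution continues as long as $U$ stays near $\bar U$ and $(U,E)$ stays bounded in $C^1$.

Write $u=U-\bar U$, and $\|\cdot\|_n$ for the $H^n$ norm. Define
\[
b=\|E(0)\|_n,\qquad \eta=b^2\sup|E(0)^{-1}|\ \ge b .
\]
The number $\eta$ is small when the Hubble length is short compared with the torus. We prove the following.

\medskip\noindent{\bf Proposition.} {\it There are $n$ and $\epsilon_0>0$, and for each $L$ an $\eta_0>0$, such that data satisfying the constraints with
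\[
\epsilon\equiv\sup|u(0)|\le\epsilon_0,\qquad \|u(0)\|_n\le L,\qquad \eta\le\eta_0
\]
give a solution for all $s\ge0$. It obeys $|u|\le C\epsilon+C_*\eta$ and part (c) of Theorem 2.}

\medskip
Constants $C$ depend only on the exponents, and $C_n$ also on $n$. Constants $C_*$ may depend in addition on $L$ and on the number $\Lambda$ below. We fix $n$, $\delta_1$, $\epsilon_0$, $\Lambda$ and $\eta_0$ in that order. Suppose that on some interval $0\le s<s_*$
\begin{equation}\label{boot}
|u|\le\delta_1,\qquad \|(u,\hat E)\|_{C^{r_0}}\le\Lambda e^{\nu s},\qquad
\hat E\equiv b^{-1}e^{(p_--1-\nu)s}E .
\end{equation}
Here $\delta_1\le\nu/2$ is small, and $r_0\ge1$ is defined next. We shall improve both bounds.

\medskip\noindent\underline{Negligible terms:}\\
Call an expression {\it negligible} if it is a finite sum of smooth functions of $U$, each multiplied by one or more factors $t\gamma$ or $E_{i_1}\cdots E_{i_r}U$ with $r\ge1$. We write $\approx$ for equality up to such terms.

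The Codazzi equation makes $t^2R_{0ijl}$ negligible, and hence also $(t\gamma)'$. Since $[\partial_s,E_i]=(I-K)_{ij}E_j$, eq.(\ref{sys}) then shows that the class is closed under $\partial_s$ and $E_i$. Only finitely many relations $\approx$ are used below, and they do not depend on $n$. We let $r_0$ be the largest $r$ occurring in them.

From (\ref{sys}) and (\ref{boot}),
\begin{equation}\label{Eb}
\begin{gathered}
|E|\le\ell(s)\equiv Cb\,e^{(1-p_-+\nu/2)s},\qquad
|E^{-1}|\le\eta b^{-2}e^{(p_+-1+\nu/2)s},\\
\|E\|_{C^{r_0}}\le\Lambda b\,e^{(1-p_-+2\nu)s}.
\end{gathered}
\end{equation}
By (\ref{nu}), the product of these three bounds is at most $C_*\eta e^{-\nu s}$. This bounds $t\gamma$, which is a linear combination of the coefficients of $[E_i,E_j]$ in the frame $E_l$. Since $p_--1\ge4\nu$, we also have
\[
|E_{i_1}\cdots E_{i_r}U|\le C\|E\|_{C^{r_0}}^r\|u\|_{C^{r_0}}\le C_*\eta e^{-\nu s},\qquad 1\le r\le r_0 .
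\]
So every negligible term that we meet is at most $C_*\eta e^{-\nu s}$.

\medskip\noindent\underline{A linear estimate:}\\
We claim that, for small $\eta$, solutions of $v'=A^i(U)E_iv+f$ obey
\begin{equation}\label{lin}
\|v(s)\|_0\le Ce^{\alpha_0s}\|v(0)\|_0+C\int_0^se^{\alpha_0(s-\sigma)}\|f(\sigma)\|_0\,d\sigma ,
\end{equation}
where $\alpha_0$, like $C$, depends only on the exponents.

Consider an interval $[s_0,s_0+1]$, cut off at $s_*$, and put $\ell=\ell(s_0)$. Take a partition $\sum\chi_j^2=1$ supported in balls of radius $\ell$ and centres $x_j$, with bounded overlap and $|\partial\chi_j|\le C/\ell$. Then $|E_i\chi_j|\le C$. In the $j$th ball use linear coordinates $y$ defined by $x^a=x_j^a+y^iE_i^a(s_0,x_j)$. In these coordinates the frame has components
\[
\tilde E(s,x)=E(s,x)\,E(s_0,x_j)^{-1}.
\]
At $x=x_j$, eq.(\ref{sys}) bounds $\tilde E$ and its inverse by $C$. By (\ref{boot}) and (\ref{Eb}), the variation of $\tilde E$ over the ball is at most $C_*\eta$, and so are $\partial_y\tilde E$ and $\partial_yU$. The $s$ derivatives of $U$ and $\tilde E$ are at most $C$.

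So for small $\eta$ the pair $(U,\tilde E)$ lies in a fixed compact set, with a fixed Lipschitz constant. The ball is convex in $y$, and composing with the nearest point projection extends the pair to ${\mathbb R}^3$ with the same bounds. Apply (A2) to $\chi_jv$, whose source is $\chi_jf-(E_i\chi_j)A^iv$. The Jacobian of $y$ is constant and cancels. Summing the squares over $j$, and using the inequalities of Minkowski and Gronwall, gives the estimate on one interval. Iteration gives (\ref{lin}).

\medskip\noindent\underline{High derivatives:}\\
Let ${\cal N}=\|u\|_n+\|\hat E\|_n$. Since ${\cal F}(U)$ is linear in $u$ up to quadratic terms, the Moser estimates give
\[
\|{\cal F}(U)\|_n\le(C+C_n\delta_1)\,{\cal N}.
\]
For any spatial derivative $\partial^r$ of order $r\le n$ they give
\[
\|[\partial^r,A^iE_i^a]\partial_au\|_0\le C_n\big(\|AE\|_{C^1}\|u\|_n+\|AE\|_n\|u\|_{C^1}\big)\le C_*\eta\,{\cal N}.
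\]
Here we used (\ref{boot}), and the fact that $E$ is $\hat E$ times a factor at most $\eta e^{-3\nu s}$. Next, $\hat E'=[(p_--\nu)I-K]\hat E$, so $|\hat E|\le Ce^{-\nu s/2}$ and
\[
\|\hat E'\|_n\le(C+C_n\delta_1+C_ne^{-\nu s/2})\,{\cal N}.
\]
Take $C_n\delta_1\le1$ and $C_*\eta\le1$. Apply (\ref{lin}) to each $\partial^ru$, add the integral of the last inequality, and use Gronwall's inequality. The coefficient $C_ne^{-\nu s/2}$ is integrable, so it affects only the prefactor. We obtain
\begin{equation}\label{high}
{\cal N}(s)\le C_n(L+1)\,e^{\alpha_1s},
\end{equation}
where $\alpha_1$ is independent of $n$.

Now fix $n\geq r_0+2$ so large that $r_0\alpha_1/(n-2)\le\nu$. Interpolating between $C^0$ and $H^n\subset C^{n-2}$ gives
\[
\|(u,\hat E)\|_{C^{r_0}}\le C_n(L+1)\,e^{\nu s}.
\]
This constant does not depend on $\Lambda$. Choosing $\Lambda$ to be twice as large improves the second bound in (\ref{boot}).

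\medskip\noindent\underline{Evolution at a point:}\\
Put $W=\Theta^2-\tr K^2$, ${\sf P}=(P_{ij})$ and $w=P^0{}_0=1-\tr{\sf P}$. Both $W$ and $w$ are positive at $\bar U$. The Gauss and Codazzi equations give
\begin{equation}\label{gc}
P_{0i}\approx0,\qquad e^\Psi\approx\frac W{2w},\qquad K'+(\Theta-1)K\approx e^\Psi(\tfrac12I-{\sf P}).
\end{equation}
When $P_{0i}=0$ we have
\[
M=2(1-1/\lambda-w-w^2-\tr{\sf P}^2)\,I-2{\sf P}.
\]
If $dM=0$ then $d{\sf P}=cI$ for some number $c$, and substitution gives $dM=16wc\,I$. So $c=0$, and ${\sf P}\mapsto M$ is locally invertible. Hence $P$, $F$ and $q$ equal smooth functions of $M$ up to negligible terms. With ${\sf P}$ and $w$ now denoting these functions, (\ref{gc}) becomes
\begin{equation}\label{K}
K'\approx\Phi(K,M)\equiv(1-\Theta)K+\frac W{2w}(\tfrac12I-{\sf P}).
\end{equation}

The derivation of (\ref{hom}) omitted only spatial derivatives, $\gamma$, $\pi_{0i}$ and their time derivatives. With $\hat N=tN$, the field equations therefore give
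\begin{equation}\label{ode}
qW\approx\tr K\hat N,\qquad \hat N'\approx(1-\Theta)\hat N+[K,[K,M]],\qquad M'=\hat N-2q(\Theta I-K).
\end{equation}
Since ${\sf P}$ commutes with $M$, eq.(\ref{K}) gives $[K,M]'\approx(1-\Theta)[K,M]+[K,\hat N]$. The matrix $X=\hat N+[K,M]$ thus obeys
\[
X'\approx(1-\Theta)X+[K,X].
\]
Now $\tr(X^T[K,X])$ is at most $\tr X^TX$ times the difference of the extreme eigenvalues of $K$. At $\bar K$ we have $\Theta-1-(p_+-p_-)\ge3p_--1>2$. For small $\delta_1$ it follows that
\[
|X|'\le-2|X|+C_*\eta e^{-\nu s}.
\]
As $\hat N$ is the symmetric part of $X$, eqs.(\ref{ode}) give
\begin{equation}\label{decay}
|\hat N|+|q|+|M'|\le(C|X(0)|+C_*\eta)\,e^{-\nu s}.
\end{equation}
Here $|X(0)|\le C\epsilon$, because $X$ is a smooth function of $U$ which vanishes at $\bar U$. So $M$ stays within $C\epsilon+C_*\eta$ of its background value $\bar M$. It converges uniformly, at the rate $e^{-\nu s}$, to a continuous limit $M_\infty(x)$ with $q(M_\infty)=0$.

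It remains to control $K$. Since $\Phi(\bar K,\bar M)=0$, the matrix $\frac12I-{\sf P}$ is proportional to $\bar K$ at the background. So $\partial_K\Phi$ there is $(1-\Theta)$ times the identity, plus a map whose image is spanned by $\bar K$. Also $\Phi-K$ is homogeneous of degree two in $K$, so $\partial_K\Phi$ sends $\bar K$ to $\bar K-2\bar K=-\bar K$. Thus $\partial_K\Phi$ is diagonalizable, with eigenvalues $-1$ and $1-\Theta<-2$.

Near the background, $\Phi=0$ therefore has a unique smooth solution $K={\cal K}(M)$. Use a Euclidean norm in which the two eigenspaces are orthogonal. For any $M_0$ near $\bar M$ and independent of $s$, eq.(\ref{K}) gives
\[
|K-{\cal K}(M_0)|'\le-\tfrac12|K-{\cal K}(M_0)|+C|M-M_0|+C_*\eta e^{-\nu s}.
\]
Taking $M_0=\bar M$ gives $|K-\bar K|\le C\epsilon+C_*\eta$. Taking $M_0=M_\infty(x)$ gives (\ref{conv}) with $K_\infty={\cal K}(M_\infty)$, since $\nu\le1/4$.

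Consider the power-law metric with exponent matrix $K_\infty(x)$. It has $t^2G_{00}=W/2$, and $\Phi=0$ gives $t^2(R_{ij})=\frac{W}{2w}(\frac12I-{\sf P})$. These components determine its Ricci tensor, so its tensor $P$ is the one belonging to $M_\infty(x)$. It therefore has $q=0$, that is $K_\infty(x)\in{\cal S}$.

\medskip\noindent\underline{Closing the argument:}\\
Every component of $U$ equals a smooth function of $(K,M,\hat N)$ up to negligible terms. For $P$, $F$ and $\Psi$ this was shown above. For $t\nabla_0z$ it follows by differentiating those relations and using (\ref{K}) and (\ref{ode}). Up to negligible terms $t\nabla_iz$ is bilinear in $K$ and $P$, and $t^2R_{\alpha\beta\mu\nu}$ is a polynomial in $K$ and $K'$. Finally $t\gamma\approx0$.

These functions take the value $\bar U$ at $(\bar K,\bar M,0)$. Hence $|u|\le C\epsilon+C_*\eta$, which is below $\delta_1/2$ for small $\epsilon_0$ and $\eta_0$. Both bounds in (\ref{boot}) hold strictly at $s=0$, and both have now been improved. By continuity and the continuation criterion they hold for all $s$. This proves the Proposition.

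To deduce Theorem 2, note that rescaling the metric shifts $s$ and leaves $U$ and $E$ unchanged. So the Proposition can be applied at any time $t_1$. For (\ref{kas}), the value of $\eta$ at $t_1$ is $O(t_1^{1+p_+-2p_-})$, which tends to zero. Fix $t_1$ large. By (A1) and the continuation criterion, data close enough at $t=1$ give a solution up to $t_1$, with $\|u\|_n$ small there and $\eta$ near its background value. The Proposition with $L=1$ gives global existence, (b) and (c).

Finally, let $T$ be the tangent to an affinely parametrized future causal geodesic. The derivative of $T^0$ along it is $-k_{ij}T^iT^j\le0$. So $t$ grows at most linearly with the affine parameter. As the slices are compact, the geodesic is complete. This proves (a).

\medskip\noindent{\bf D. Proof of Theorem 3}

For small $\kappa>0$ consider the trial metric (\ref{gauss}) with $h=\kappa^{-2}\,t^{2K_*(x)}$. In frame components each spatial derivative carries a factor $\kappa$. So $U$ and $\cE_{\mu\nu}$ are smooth in $(\kappa,t,x)$ down to $\kappa=0$, on compact time intervals. At $\kappa=0$ they are, at each $x$, those of an exact power-law solution. Hence $\cE_{\mu\nu}$ and $X$ are $O(\kappa)$, and $M=M_*+O(\kappa)$ with ${\cal K}(M_*)=K_*$.

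We need the better bound $\cE_{0i}=O(\kappa^2)$. Write $\cE_{0i}=\kappa c_i+O(\kappa^2)$. Fix $x$, and use axes in which $K_*(x)$ is diagonal. In this paragraph $p_i$ denotes its eigenvalues, which still obey (\ref{adm}). The identity $\nabla^\mu\cE_{\mu i}=0$ reads
\[
\dot\cE_{0i}+\theta\,\cE_{0i}+k_{ij}\cE_{0j}=D_j\cE_{ij}=O(\kappa^2),
\]
so $c_i$ is a constant times $t^{-\Theta-p_i}$. On the other hand $c_i$ is linear in the first spatial derivatives of $h$ and their time derivatives. By covariance and scaling it is a combination, with constant coefficients, of terms
\[
t^{r-1-p_a-p_j-p_l}\,\partial_t^r\partial_a(t^{2K_*})_{jl},\qquad\text{where}\quad
\partial_a(t^{2K_*})_{jl}=\frac{t^{2p_j}-t^{2p_l}}{p_j-p_l}\,(\partial_aK_*)_{jl}.
\]
The fraction is read as $2t^{2p_j}\ln t$ when $p_j=p_l$. So $c_i$ contains only the powers $t^{-1-p_a\pm(p_j-p_l)}$, possibly multiplied by $\ln t$. These exponents exceed $-2-p_+$, whereas $-\Theta-p_i<-3-p_+$. Hence $c_i=0$.

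We now correct the data at $t=1$, where $k=K_*$ and $D_j=\kappa\partial_j$. The map from $\delta(\partial_t^3h)$ to $\delta\dot M$ is, up to sign, the invertible map (\ref{inv}). So $\delta\dot M$ can be chosen freely. Let ${\rm pr}$ be the pointwise projection of symmetric matrices orthogonally to $K_*$, and take
\[
\delta\dot M={\rm pr}\,(\partial_{(i}v_{j)})-\cE_{00}\,K_*/\tr K_*^2 .
\]
By (\ref{dcon}) this solves the first constraint for any vector field $v$. The other three become
\begin{equation}\label{ell}
\partial_j\,[{\rm pr}\,(\partial_{(\cdot}v_{\cdot)})]_{ij}=\kappa^{-1}\cE_{0i}+\partial_j\big(\cE_{00}\,K_{*ij}/\tr K_*^2\big).
\end{equation}
The right side is odd in $x$, and is $O(\kappa)$ in every Sobolev norm.

A non-zero matrix $\zeta_{(i}v_{j)}$ has rank at most two, so it is not a multiple of $K_*$ or of $\bar K$. Thus (\ref{ell}) is strongly elliptic. For $K_*=\bar K$, Fourier series give
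\[
\|{\rm pr}\,(\partial_{(i}v_{j)})\|_0\ge\|v\|_1/C\qquad\text{for odd }v,
\]
and this inequality survives a uniformly small change of $K_*$. The Lax-Milgram theorem and elliptic regularity give a smooth odd solution $v$, which is $O(\kappa)$ in every Sobolev norm.\footnote{With $D_j$ and $k$ in place of $\kappa\partial_j$ and $K_*$, the same construction solves the constraints for any small even perturbation of $h$, $\dot h$, $\ddot h$ from the data of (\ref{kas}). So Theorem 2 applies to an infinite-dimensional set of inhomogeneous data.}

The corrected data satisfy the constraints. For $K_*$ close to $\bar K$ and $\kappa$ small, they have $\epsilon\le\epsilon_0$. Moreover $\|u(0)\|_n$ is bounded independently of $\kappa$, while $\eta$ and $X(0)$ are $O(\kappa)$. So the Proposition applies for small $\kappa$, and completeness follows as before. By (\ref{decay}), $M_\infty=M_*+O(\kappa)$. Therefore $K_\infty=K_*+O(\kappa)$ uniformly, which proves Theorem 3.

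\bigskip\noindent{\bf REFERENCES}

\begin{enumerate}
\item A.A. Starobinsky, Phys. Lett. 91B (1980) p.99.
\item C. Xu and G.F.R. Ellis, Found. Phys. Lett. 5 (1992) p.365.
\item E. Br\"uning, D.H. Coule and C. Xu, arXiv:gr-qc/9408025.
\item R. Wald, Phys. Rev. D 28 (1983) p.2118.
\item H. Friedrich, Commun. Math. Phys. 107 (1986) p.587.
\item H. Ringstr\"om, Commun. Math. Phys. 290 (2009) p.155.
\item J.D. Barrow and S. Hervik, Phys. Rev. D 73 (2006) 023007.
\item S. Kanno, J. Soda and M. Watanabe, JCAP 12 (2010) 024.
\item T. Clifton and J.D. Barrow, Class. Quant. Grav. 23 (2006) p.2951.\\
J. Middleton, arXiv:1007.4669.
\item J. Middleton and J.D. Barrow, arXiv:0801.4090.
\item Y. Akita and T. Kobayashi, arXiv:1507.00812.
\item D.R. Noakes, J. Math. Phys. 24 (1983) p.1846.
\item P.G. LeFloch and Y. Ma, arXiv:1412.8151.
\item P. Figueras, A. Held and \'A.D. Kov\'acs, arXiv:2407.08775.
\item F. Thaalba, F. Abalos and M. Bezares, arXiv:2607.11879.
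\item I. Rodnianski and J. Speck, J. Eur. Math. Soc. 24 (2022) p.167.\\
G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. 36 (2023) p.827.
\item A. De Felice, M. Hindmarsh and M. Trodden, JCAP 08 (2006) 005.
\item M.E. Taylor, {\it Pseudodifferential Operators and Nonlinear PDE} (Birkh\"auser, 1991), chapters 3 and 5.\\
G. M\'etivier, {\it Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems} (Edizioni della Normale, 2008), chapter 7.
\item H. Friedrich, Class. Quant. Grav. 13 (1996) p.1451.
\end{enumerate}

\end{document}
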